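\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newlist{enumthm}{enumerate}{1}
\setlist[enumthm]{label=\textup{(\roman*)}}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\rats}{\mathbb{Q}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\compl}{\mathbb{C}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\iP}{\mathfrak{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
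\DeclarePairedDelimiterX{\skp}[2]{\langle}{\rangle}{#1,#2}

\title{A counterexample to the conjecture of\\ van der Geer and Schoof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Geer and Schoof conjectured that the size function $h^0$ on the
Arakelov class group is maximal at the trivial class whenever the number
field is Galois over $\rats$ or over an imaginary quadratic field.
We disprove both parts of this conjecture: the splitting field of
$X^3-X^2-X-1$ is a counterexample.
We also show that there is no other counterexample among the totally
complex Galois fields of degree~$6$.
\end{abstract}

\section{Introduction}

An Arakelov divisor $D$ of a number field $K$ determines a Euclidean
lattice. G.~van der Geer and R.~Schoof~\cite{GS} defined the \emph{size}
$h^0(D)$ as the logarithm of the sum of $e^{-\pi\norm{x}^2}$ over this
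lattice. (Details are given in Section~\ref{sec:size}.)
The size satisfies a Riemann--Roch formula, and it plays the role of the
dimension of the space of sections of a divisor on a curve.
On a curve, the trivial class is the only class of degree zero with a
nonzero section. The corresponding conjecture in~\cite{GS} says that
\emph{if $K$ is Galois over $\rats$ or over an imaginary quadratic field,
then the maximum of $h^0$ on the Arakelov class group $\Pic^0(K)$ is
attained at the trivial class.}

P.~Francini proved this for quadratic fields~\cite{Fr1}, and he obtained
the same conclusion for a pure cubic field~\cite{Fr2}.
The conjecture was then proved by H.~T.~N.~Tran~\cite{Tr} for quadratic
extensions of imaginary quadratic fields, by Tran and P.~Tian~\cite{TT}
for cyclic cubic fields, and by Tran, Tian and A.~Feaver~\cite{TTF} for
totally complex cyclic sextic fields.

Our main result, Theorem~\ref{t:counter}, shows that the conjecture is
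false. It fails for the splitting field of $X^3-X^2-X-1$, which is Galois
both over $\rats$ and over $\rats(\sqrt{-11})$.
In this field there is a single prime ideal above $2$. Its inverse,
rescaled to have degree zero, has larger size than the ring of integers.
The proof comes down to evaluating eight exponentials.

The field in question is the Galois closure of the cubic field of
discriminant $-44$. In Theorem~\ref{t:class}, we prove the conjecture for
the Galois closure of every other complex cubic field.
Both theorems rest on the description of the unit lattice in
Section~\ref{sec:units}. Up to a scalar, this lattice is either the
augmentation ideal of the group ring $\ints C_3$ or the square of that
ideal, and the two cases behave differently when the regulator is small.
The counterexample is in Section~\ref{sec:counter}, and it is independent
of Section~\ref{sec:others}, which deals with the remaining fields.

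\section{The size function of a sextic field}
\label{sec:size}

Let $K$ be a totally complex number field of degree~$6$, with ring of
integers $\OK$. Choose embeddings $\sigma_1,\sigma_2,\sigma_3\colon
K\to\compl$ representing the three infinite places.
An \textbf{Arakelov divisor of degree zero} is a pair $D=(I,u)$, where $I$
is a fractional ideal, $u\in\reals_{>0}^3$, and $u_1u_2u_3N(I)=1$.
We obtain $\Pic^0(K)$ by identifying $(I,u)$ with
$\bigl(xI,(u_j\abs{\sigma_jx}^{-2})_j\bigr)$ for all $x\in K^*$.
The trivial class is that of $D_0=(\OK,(1,1,1))$.

\begin{defi}[\cite{GS}]
The \textbf{size} of $D=(I,u)$ is
\[ h^0(D):=\log\sum_{x\in I}e^{-\pi\norm{x}_D^2},
   \qquad\text{where}\quad
   \norm{x}_D^2:=2\sum_{j=1}^3u_j\abs{\sigma_jx}^2 .
\]
\end{defi}

Let $w$ be the number of roots of unity in $K$. We define $M(D)$ by
\[ e^{h^0(D)}=1+w\,e^{-6\pi}M(D), \]
so that comparing sizes is the same as comparing values of $M$.

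Let $H=\{v\in\reals^3: v_1+v_2+v_3=0\}$, with the usual scalar product and
length $\abs{v}$. For $x\in K^*$, put $\ell(x)=(\log\abs{\sigma_jx}^2)_j$.
The \textbf{unit lattice} is $\Lambda=\ell(\OK^*)\subset H$.
For $v\in H$, we write $e^v=(e^{v_1},e^{v_2},e^{v_3})$ and
$D_v=(\OK,e^v)$. The class of $D_v$ depends only on $v+\Lambda$, and every
divisor $(I,u)$ with $I$ principal is equivalent to some $D_v$.
Finally, for $\nu\geq1$, set
\[ E(v):=e^{v_1}+e^{v_2}+e^{v_3}-3,\qquad
   F_\nu(v):=\sum_{\lambda\in\Lambda}e^{-2\pi\nu E(v+\lambda)},\qquad
   F:=F_1 .
\]
Throughout, $\ia$ denotes a nonzero ideal of $\OK$, and
$\nu_\ia:=N(\ia)^{1/3}$.

\begin{lemma}\label{l:decomp}
For $D=(I,u)$, there are points $v_\ia\in H$ such that
\[ M(D)=\sum_{\ia I\ \mathrm{principal}}
        e^{-6\pi(\nu_\ia-1)}F_{\nu_\ia}(v_\ia).
\]
When $D=D_v$, the term of $\ia=\OK$ is $F(v)$, and the differences
$v_\ia-v$ can be chosen independently of $v$.
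\end{lemma}
\begin{proof}
Let $0\neq x\in I$ and $\ia=xI^{-1}$. The three numbers
$u_j\abs{\sigma_jx}^2$ have product $N(\ia)$, so they are the coordinates
of $\nu_\ia e^y$ for some $y\in H$. Then
$\norm{x}_D^2=2\nu_\ia(3+E(y))$.
As $x$ runs through the generators of $\ia I$, the point $y$ runs $w$
times through a coset $v_\ia+\Lambda$.
For $D=D_v$, we have $y_j=v_j+\ell(x)_j-\log\nu_\ia$, which gives the last
assertion.
\end{proof}

We need three elementary inequalities for $E$.

\begin{lemma}\label{l:ineq}
Let $v\in H$.
\begin{enumthm}
\item $E(v)\geq\frac5{12}\abs{v}^2$. In particular,
      $2\pi E(v)\geq2.6\abs{v}^2$.
\item $E(v)\leq e^z+2e^{-z/2}-3$, where $z=\sqrt{2/3}\,\abs{v}$.
\item The orthogonal projection of $e^v$ to $H$ has squared length at most
      $3E(v)+\frac34E(v)^2$.
\end{enumthm}
\end{lemma}
\begin{proof}
At an extremum of $E$ on a circle $\abs{v}=r>0$ in $H$, there are Lagrange
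multipliers $a$, $b$ with $e^{v_j}=a+bv_j$ for all $j$.
A line meets the graph of the exponential function at most twice, so two
coordinates of $v$ agree. It is therefore enough to prove (i) and (ii)
for $v=(t,t,-2t)$.

Put $\varphi(t)=2e^t+e^{-2t}-3-\frac52t^2$. Then
$\varphi(0)=\varphi'(0)=0$, and
\[ \varphi''(t)=e^{-2t}(e^t-2)(2e^{2t}-e^t-2) \]
is negative only on an interval $(t_0,\log2)$ with $t_0>0$.
Since $\varphi'(\log2)=\frac72-5\log2>0$, the derivative $\varphi'(t)$ has
the sign of $t$. Thus $\varphi\geq0$, which is (i).
In (ii), we have equality for $t=-z/2$, and the case $t=z/2$ follows from
$\sinh z\geq2\sinh(z/2)$.

For (iii), write $E=E(v)$ and $S=\sum_{i<j}e^{v_i+v_j}$.
The squared length in question is $\frac23(3+E)^2-2S$.
Newton's inequality gives $S^2\geq3(3+E)$, so
$S\geq3\sqrt{1+E/3}\geq3+E/2-E^2/24$. Substituting yields (iii).
\end{proof}

The ideals $\ia\neq\OK$ carry little weight in Lemma~\ref{l:decomp}:

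\begin{lemma}\label{l:ideals}
We have $\sum_{\ia\neq\OK}N(\ia)^{-7}<0.052$ and
$\sum_{\ia\neq\OK}N(\ia)^{-3}<2.02$. Moreover,
\[ \sum_{\ia\neq\OK}e^{-6\pi(\nu_\ia-1)}<0.052
   \qquad\text{and}\qquad
   \sum_{N(\ia)\geq8}e^{-6\pi(\nu_\ia-1)}<7\cdot10^{-6}.
\]
\end{lemma}
\begin{proof}
The first two bounds follow from $\zeta_K(s)\leq\zeta(s)^6$.
The function $\nu^{21}e^{-6\pi(\nu-1)}$ decreases for $\nu\geq2^{1/3}$ and
is less than $1$ at $2^{1/3}$. This gives the third bound.
Similarly, $\nu^9e^{-6\pi(\nu-1)}\leq512\,e^{-6\pi}$ for $\nu\geq2$, and
$512\,e^{-6\pi}\cdot2.02<7\cdot10^{-6}$.
\end{proof}

\section{The lattice of units}
\label{sec:units}

From now on, $k\subset\reals$ is a cubic field of discriminant $d<0$, and
$K\subset\compl$ is its Galois closure. These are exactly the totally
complex Galois sextic fields with nonabelian Galois group.
Let $\beta>1$ be the fundamental unit of $k$, and put $\rho=\log\beta$.
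Let $\tau$ generate the Galois group of $K/\rats(\sqrt d)$, and take
$\sigma_j=\tau^{j-1}$.
We also write $\tau$ for the cyclic shift of coordinates with
$\ell(\tau x)=\tau\ell(x)$. On $H$ this is a rotation of order~$3$, so
\begin{equation}\label{e:orbit}
  \sum_{j=0}^2\skp{y}{\tau^jv}=0
  \quad\text{and}\quad
  \sum_{j=0}^2\skp{y}{\tau^jv}^2=\tfrac32\abs{y}^2\abs{v}^2
  \qquad(y,v\in H).
\end{equation}
Since $\tau$ permutes $\OK$, we have $M(D_{\tau v})=M(D_v)$.

Consider the two hexagonal lattices
\[ A:=\ints^3\cap H
   \qquad\text{and}\qquad
   B:=\{n\in A: n_1\equiv n_2\equiv n_3\bmod 3\}.
\]
If we identify $\ints^3$ with $\ints C_3$, then $A$ is the augmentation
ideal and $B$ is its square (a special case of~\cite[Lemma~2.2]{La}).
Thus $B$ is spanned by the cyclic shifts of $(2,-1,-1)$, and it has
index~$3$ in $A$.

For $n\in A$, put $Q(n)=\abs{n}^2/2\in\ints$ and $s(n)=\max_j\abs{n_j}$.
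For each $s\geq1$, there are $6s$ vectors with $s(n)=s$, and they satisfy
\begin{equation}\label{e:rings}
   \max\{2s-1,\tfrac34s^2\}\leq Q(n)\leq s^2 .
\end{equation}

\begin{lemma}\label{l:units}
Either $\Lambda=\rho A$ or $\Lambda=\rho B$.
If $d$ is a fundamental discriminant, then $\Lambda=\rho B$.
\end{lemma}
\begin{proof}
We have $\ell(\beta)=\rho(2,-1,-1)$, so $\rho B\subseteq\Lambda$.
For a unit $\eta$ of $K$, each $\abs{\sigma_j\eta}^2$ is a positive unit
of $K\cap\reals=k$, and hence a power of $\beta$.
So $\Lambda\subseteq\rho A$, and the first claim follows.

Suppose that $d$ is fundamental and that $\Lambda=\rho A$.
The roots of unity of $K$ lie in $\rats(\sqrt d)$, and $d<-4$, so they are
$\pm1$. As $\ell(\beta/\tau\beta)=3\rho(1,0,-1)$, there is a unit $\eta$
with $\eta^3=\beta/\tau\beta$.
Its norm to $\rats(\sqrt d)$ is a cube root of unity, and so equals~$1$.
By Hilbert's Theorem~90, $\eta=\alpha/\tau\alpha$ with $\alpha\in K^*$.
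Then $\alpha^3/\beta\in\rats(\sqrt d)$, and therefore
$(\alpha\bar\alpha)^3=a\beta^2$ with $a\in\rats$ and
$\alpha\bar\alpha\in k$.
Since $d$ is fundamental, no prime is totally ramified in $k$.
Comparing valuations shows that $a$ is a cube in $\rats$.
But then $\beta^2$ is a cube in $k$, a contradiction.
\end{proof}

\begin{lemma}\label{l:gauss}
Suppose that $\abs{\lambda}^2\geq m>0$ for all $0\neq\lambda\in\Lambda$.
Let $\kappa>0$, and put
\[ q=e^{-\kappa m},\qquad T(q):=6q\bigl((1-q^2)^{-2}-1\bigr). \]
Then the sum of $e^{-\kappa\abs{\lambda}^2}$ over all $\lambda\in\Lambda$
other than $0$ and the six minimal vectors is at most $T(q)$, and
\[ \sum_{\lambda\in\Lambda}e^{-\kappa\abs{v+\lambda}^2}\leq1+6q+T(q)
   \qquad\text{for all }v\in H.
\]
With $\kappa=2.6$, this is also an upper bound for every $F_\nu(v)$.
\end{lemma}
\begin{proof}
The lattice $\Lambda$ is similar to $A$, and
$T(q)=\sum_{s\geq2}6s\,q^{2s-1}$. So the first claim follows
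from~\eqref{e:rings}. By Poisson summation, the displayed sum has positive
Fourier coefficients as a function of $v$, and thus is largest at $v=0$.
For the last claim, use Lemma~\ref{l:ineq}(i).
\end{proof}

To single out the fields with a short unit, we use three classical facts.
The first is Artin's inequality $\abs{d}<4\beta^3+24$~\cite{Ar}.
The second is that the complex cubic fields with $\abs{d}\leq104$ have
discriminants
\[ -23,\ -31,\ -44,\ -59,\ -76,\ -83,\ -87,\ -104, \]
with one field for each value~\cite[Appendix~B]{Co}.
The third is Siegel's theorem~\cite{Si} that the smallest Pisot number is
the real root of $X^3-X-1$. Note that $\beta$ is a Pisot number.

\begin{lemma}\label{l:cases}
In the following four fields, $\beta$ is the real root of the polynomial
shown.
\[
\begin{array}{c|l|l}
 d&\text{polynomial}&\beta\\ \hline
 -23&X^3-X-1&1.324717957\ldots\\
 -31&X^3-X^2-1&1.465571231\ldots\\
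 -44&X^3-X^2-X-1&1.839286755\ldots\\
 -76&X^3-3X^2+X-1&2.769\ldots
\end{array}
\]
If $d\notin\{-23,-31,-44\}$, then the six minimal vectors $\lambda$ of
$\Lambda$ satisfy $\abs{\lambda}^2\geq2$ and $E(\lambda)\geq1.08$.
\end{lemma}
\begin{proof}
Each polynomial has the discriminant shown. This is also the discriminant
of the field it defines, since $-11$ and $-19$ are not in the above list.
The real root is a unit greater than~$1$. It is smaller than $\beta^2$, by
Siegel's theorem in the first two cases and by Artin's inequality in the
other two. So it equals $\beta$.

If $\Lambda=\rho A$ and $\rho\geq1$, then the minimal vectors have
$\abs{\lambda}^2=2\rho^2\geq2$ and $E(\lambda)=2\cosh\rho-2>1.08$.
If $\Lambda=\rho B$ and $\beta>2$, then $\abs{\lambda}^2=6\rho^2>2$, and
$E(\lambda)$ is one of $2\beta+\beta^{-2}-3$ and $\beta^2+2\beta^{-1}-3$,
which both exceed $1.25$.
This settles all fields with $\rho\geq1$, including $d=-76$.
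If $\rho<1$, then $\abs{d}<4e^3+24<105$, and we are left with
$d=-59$, $-83$, $-87$, $-104$.
These are fundamental discriminants, so $\Lambda=\rho B$, and Artin's
inequality gives $\beta>2$.
\end{proof}

\begin{lemma}\label{l:small}
\leavevmode
\begin{enumthm}
\item If $d=-23$ or $-31$, then $\Lambda=\rho B$, and every ideal
      $\ia\neq\OK$ has norm at least~$8$.
\item Let $d=-44$ and $f=1+\beta^{-1}$. Then $f^3=2\beta$ and
      $\Lambda=\rho A$. The ideal $\iP=f\OK$ has norm~$4$ and is the only
      prime above~$2$. Every ideal other than $\OK$ and $\iP$ has norm at
      least~$8$.
\end{enumthm}
\end{lemma}
\begin{proof}
Modulo each of $3$, $5$ and $7$, the first three polynomials of
Lemma~\ref{l:cases} are separable and have at most one root.
As they split over $K$, there are no ideals of norm $3$, $5$ or $7$.
The first two polynomials are irreducible modulo~$2$, so there the primes
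above~$2$ have norm at least~$8$. With Lemma~\ref{l:units}, this
proves~(i).

In (ii), the relation $\beta^3=\beta^2+\beta+1$ yields
\[ (\beta+1)^3=4\beta^2+4\beta+2=2\beta^4, \]
so $f^3=2\beta$. Thus $\iP^3=2\OK$ and $N(\iP)=4$.
The ideal $\iP$ is prime because $2$ is inert in $\rats(\sqrt{-11})$.
Finally, $(f/\tau f)^3=\beta/\tau\beta$. So $f/\tau f$ is a unit, and
$\ell(f/\tau f)=\rho(1,0,-1)\notin\rho B$.
\end{proof}

\section{The counterexample}
\label{sec:counter}

\begin{thm}\label{t:counter}
Let $K$ be the splitting field of $X^3-X^2-X-1$, let $\iP$ be its prime
ideal above~$2$, and let $D$ be the Arakelov divisor
$\bigl(\iP^{-1},(4^{1/3},4^{1/3},4^{1/3})\bigr)$ of degree zero. Then
\[ h^0(D)>h^0(D_0). \]
\end{thm}
\begin{proof}
We show that $M(D_0)<1.548<M(D)$.
By Lemma~\ref{l:small}, we have $\Lambda=\rho A$ and $\iP=f\OK$, with
$\abs{\sigma_jf}^2=4^{1/3}e^{\ell(\beta)_j/3}$.
Thus $D$ is equivalent to $D_v$, where
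\[ v=-\tfrac13\ell(\beta)=\tfrac\rho3(-2,1,1). \]
Every point of $\Lambda$ or of $v+\Lambda$ has the form $y=\frac\rho3n$
with $n\in A$. The points of $\Lambda$ are those with all
$n_j\equiv0\bmod3$, and the points of $v+\Lambda$ are those with all
$n_j\equiv1\bmod3$. We have
\[ E(y)=b^{n_1}+b^{n_2}+b^{n_3}-3,
   \qquad b=\beta^{1/3}=1.22522678\ldots
\]
The following table lists vectors $n$ up to permutation, together with the
number of their permutations. The decimal entries have error less than
$10^{-7}$.
\[
\begin{array}{c|c|c|c|c}
 \text{coset}&n&\text{number}&E(y)&e^{-2\pi E(y)}\\ \hline
 \Lambda&(0,0,0)&1&0&1\\
 &(3,0,-3)&6&0.3829758&0.0901475\\
 &(3,3,-6)&3&0.9741713&0.0021965\\
 &(6,-3,-3)&3&1.4703538&0.0000972\\
 &(6,0,-6)&6&1.6785735&0.0000263\\ \hline
 v+\Lambda&(1,1,-2)&3&0.1165959&0.4806607\\
 &(4,-2,-2)&3&0.5858281&0.0252011\\
 &(4,1,-5)&6&0.8409444&0.0050731\\
 &(4,4,-8)&3&1.7039970&0.0000224
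\end{array}
\]
All terms in Lemma~\ref{l:decomp} are positive, so the lower part of the
table gives
\[ M(D)\geq F(v)>1.548089 . \]

The terms in the upper part add up to less than $1.547926$.
They account for all points $\rho n\in\Lambda$ with $s(n)\leq2$.
Put $q=e^{-1.93}$. Since $\rho=0.609377\ldots$, we have
$2.6\cdot2\rho^2>1.93$, and so $e^{-2\pi E(\rho n)}\leq q^{Q(n)}$ by
Lemma~\ref{l:ineq}(i).
By~\eqref{e:rings}, the remaining terms of $F(0)$ add up to at most
\[ 18q^7+\sum_{s\geq4}6s\,q^{3s}<2.5\cdot10^{-5}. \]
Lemma~\ref{l:gauss} shows that $F_\nu\leq1+6q+T(q)<2$.
By Lemmas~\ref{l:ideals} and~\ref{l:small}, the ideals $\ia\neq\OK$
contribute at most
\[ 2\bigl(e^{-6\pi(4^{1/3}-1)}+7\cdot10^{-6}\bigr)<4.6\cdot10^{-5} \]
to $M(D_0)$. Altogether,
\[ M(D_0)<1.547926+0.000025+0.000046<1.548 . \qedhere \]
\end{proof}

\begin{remark}
If $e^{-2\pi E}$ were a Gaussian, then $F$ would have positive Fourier
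coefficients and would be maximal at $0$. But $E$ is not even an even
function, so these coefficients need not be real.
When $\Lambda=\rho B$, a transposition of coordinates sends each minimal
vector of the dual lattice to its negative, which forces the first
nonconstant coefficients to be real. We use this in Lemma~\ref{l:two}
below. For $\Lambda=\rho A$ there is no such symmetry.
\end{remark}

\section{The remaining fields}
\label{sec:others}

We begin with the fields without short units. As in the proofs for cyclic
fields~\cite{TT,TTF}, we treat separately the classes far from the trivial
class and those near it, and we use the automorphism $\tau$ for the latter.

\begin{lemma}\label{l:large}
If $d\notin\{-23,-31,-44\}$, then $M(D)<M(D_0)$ for every $D$ of degree
zero outside the trivial class.
\end{lemma}
\begin{proof}
Let $m$ be the squared length of the minimal vectors of $\Lambda$.
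Then $m\geq2$ by Lemma~\ref{l:cases}, so $F_\nu<1.034$ by
Lemma~\ref{l:gauss}. By Lemma~\ref{l:ideals}, the ideals $\ia\neq\OK$
contribute less than $0.054$ to any $M(D)$.
Since $M(D_0)>1$, we may assume that $D=D_v$.
We choose $v\neq0$ in the Voronoi cell of $\Lambda$, so that
$r:=\abs{v}\leq\sqrt{m/3}$. Write $\kappa=2.6$.

Suppose first that $r\geq0.3$. We estimate
$F(v)\leq\sum_\lambda e^{-\kappa\abs{v-\lambda}^2}$.
Label the minimal vectors as $\pm\lambda_1$, $\pm\lambda_2$,
$\pm\lambda_3$, where $\lambda_1=\lambda_2+\lambda_3$ is one closest
to~$v$. The numbers $X_j=e^{2\kappa\skp{v}{\lambda_j}}$ are at least $1$,
and $X_1=X_2X_3$. Hence $X_2+X_3\leq1+X_1$, and the six minimal vectors
contribute at most
\[ e^{-\kappa(r^2+m)}(2X_1+4)
   \leq2e^{-\kappa\abs{v-\lambda_1}^2}+0.023\,e^{-\kappa r^2}.
\]
Here $\abs{v-\lambda_1}\geq\max\{r,\sqrt2-r\}$.
Every other $\lambda\neq0$ has $\abs{\lambda}\geq\sqrt{3m}\geq3r$, and so
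$\abs{v-\lambda}\geq\frac23\abs{\lambda}$.
These vectors contribute at most $T(e^{-8\kappa/9})<0.013$. Thus
\[ F(v)<1.023\,e^{-\kappa r^2}
        +2e^{-\kappa\max\{r,\sqrt2-r\}^2}+0.013 .
\]
On the intervals $[0.3,0.35]$, $[0.35,0.45]$, $[0.45,0.55]$, $[0.55,0.65]$
and $[0.65,\infty)$, we replace each of the first two summands by its
maximum. This bounds their sum by $0.92$, $0.93$, $0.90$, $0.91$ and
$0.89$, respectively. Therefore $M(D_v)<0.93+0.013+0.054<1<M(D_0)$.

Now suppose that $r\leq0.3$. For $0\neq x\in\OK$, write
$p=(\abs{\sigma_jx}^2)_j=\nu e^y$ with $\nu=N(x)^{1/3}$ and $y\in H$, and
let $p^0$ be the orthogonal projection of $p$ to $H$. The term of $x$ in
$M(D_0)$ is
\[ \omega(x)=e^{-6\pi(\nu-1)-2\pi\nu E(y)} . \]
Since $e^{v_j}\geq1+v_j$, its term in $M(D_v)$ is at most
$\omega(x)e^{-2\pi\skp{p^0}{v}}$.
We average over $v$, $\tau v$ and $\tau^2v$, and apply~\eqref{e:orbit} and
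Lemma~\ref{l:ineq}(ii). With $\Psi(z)=\frac13(e^z+2e^{-z/2})-1$, this gives
\[ M(D_v)-M(D_0)\leq e^{-\kappa r^2}-1
   +\sum_x\omega(x)\Psi(2\pi\abs{p^0}r),
\]
where $x$ runs over the nonzero integers of $K$ modulo roots of unity,
omitting $x=1$.
The power series of $\Psi$ starts in degree~$2$ and has nonnegative
coefficients, and $\Psi(z)\leq e^z/3$ for $z\geq0$.
Also $e^{-\kappa r^2}-1\leq-0.2\,(r/0.3)^2$, by convexity in $r^2$. Hence
\begin{equation}\label{e:near}
  M(D_v)-M(D_0)\leq\Bigl(\frac r{0.3}\Bigr)^2
  \Bigl(-0.2+\sum_x\tfrac13\omega(x)e^{0.6\pi\abs{p^0}}\Bigr).
\end{equation}
Write $E=E(y)$. Both $(E+1)^2$ and $(\frac{13}8E+\frac12)^2$ exceed
$3E+\frac34E^2$ by a square, so Lemma~\ref{l:ineq}(iii) yields
\[ \abs{p^0}\leq\nu(E+1)
   \qquad\text{and}\qquad
   \abs{p^0}\leq\nu\bigl(\tfrac{13}8E+\tfrac12\bigr).
\]
By the first bound, the term of a unit in~\eqref{e:near} is at most
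$\frac13e^{0.6\pi-1.4\pi E}$.
We use Lemma~\ref{l:cases} for the six minimal vectors of $\Lambda$, and
Lemmas~\ref{l:ineq}(i) and~\ref{l:gauss} for the others.
The units then contribute at most
\[ \tfrac13e^{0.6\pi}\bigl(6e^{-1.4\pi\cdot1.08}+T(e^{-3.66})\bigr)<0.12 .
\]
For a nonunit we have $\nu\geq2^{1/3}$. In this range,
$\nu^{21}e^{-6\pi(\nu-1)+0.3\pi\nu}$ is decreasing and less than $3.13$.
By the second bound, the term of a nonunit is at most
\[ \tfrac13e^{-6\pi(\nu-1)+0.3\pi\nu-1.025\pi\nu E}
   \leq\tfrac{3.13}3\,N(x)^{-7}e^{-1.69\abs{y}^2}.
\]
We sum over the generators of each principal ideal with
Lemma~\ref{l:gauss}, and then over the ideals with Lemma~\ref{l:ideals}.
The result is at most $\frac{3.13}3\cdot1.21\cdot0.052<0.07$.
So the right hand side of~\eqref{e:near} is negative.
\end{proof}

For the two fields that are left, $F$ varies little, and we work with its
Fourier series instead.

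\begin{lemma}\label{l:two}
If $d=-23$ or $-31$, then $M(D)<M(D_0)$ for every $D$ of degree zero
outside the trivial class.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:small}, $\Lambda=\rho B$, where $\rho=0.28119\ldots$ for
$d=-23$ and $\rho=0.38224\ldots$ for $d=-31$.
Lemma~\ref{l:gauss} gives $F_\nu<4$, so by Lemma~\ref{l:ideals} we may
again assume that $D=D_v$, with $v\neq0$ in the Voronoi cell of $\Lambda$.
Thus $\abs{v}\leq\sqrt2\rho$.
Put $t=2\pi/(3\rho)$. The torus $H/\Lambda$ has area $3\sqrt3\rho^2$, and
its characters are the maps $v\mapsto e^{it\skp{n}{v}}$ with $n\in A$.

The Fourier coefficient of $F_\nu$ at $n\neq0$ is
\[ \frac1{3\sqrt3\rho^2}\int_He^{-2\pi\nu E(z)-it\skp{n}{z}}\,dz . \]
Let $y$ be a permutation of $\frac\pi3(1,0,-1)$ with $\skp{n}{y}$ maximal,
so that $\skp{n}{y}\geq\frac\pi3(s(n)+1)$.
We move the domain of integration to $H-iy$. This is allowed, since the
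integrand is entire and decays rapidly, uniformly for
$\abs{\operatorname{Im}z_j}\leq\pi/3$.
The numbers $\cos y_j$ have geometric mean $\gamma=4^{-1/3}$, so a
translation of $z\in H$ turns $\sum_je^{z_j}\cos y_j$ into
$\gamma(3+E(z))$.
By Lemma~\ref{l:ineq}(i), the integral has absolute value at most
\[ e^{-t\skp{n}{y}}\,e^{6\pi\nu(1-\gamma)}\,\frac{\pi}{2.6\gamma}. \]
Put $\xi=e^{-\pi t/3}$. It follows that the term of $\ia$ in
Lemma~\ref{l:decomp}, as a function of $v$, has a Fourier coefficient at
$n$ of absolute value at most
\[ 0.37\,\rho^{-2}\,e^{6\pi(1-\gamma\nu_\ia)}\,\xi^{s(n)+1}. \]
We have $e^{6\pi(1-\gamma)}<1070$. All ideals $\ia\neq\OK$ have norm at
least $8$, so as in the proof of Lemma~\ref{l:ideals},
\[ \sum_{\ia\neq\OK}e^{6\pi(1-\gamma\nu_\ia)}
   \leq512\,e^{6\pi(1-2\gamma)}\cdot2.02<8 .
\]

The function $F$ is real and invariant under all permutations of the
coordinates. So its Fourier coefficients at the six permutations of
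$(1,0,-1)$ are equal to one real number~$c$. Write
\[ M(D_v)=cP(v)+R(v),\qquad P(v)=\sum_{s(n)=1}\cos\bigl(t\skp{n}{v}\bigr),
\]
and let $r_n$ be the Fourier coefficients of $R$.
We have $\xi<0.000411$ for $d=-23$ and $\xi<0.00323$ for $d=-31$.
Hence $\sum_{s\geq2}6s^3\xi^{s+1}<49\xi^3$ and
$\sum_{s\geq1}6s^3\xi^{s+1}<7\xi^2$, and~\eqref{e:rings} yields
\[ \sum_{n\neq0}Q(n)\abs{r_n}\leq
   \delta:=0.37\,\rho^{-2}\bigl(1070\cdot49\,\xi^3+8\cdot7\,\xi^2\bigr)<
   \begin{cases}0.00007&\text{if }d=-23,\\
                0.007&\text{if }d=-31.\end{cases}
\]

Since $R$ is invariant under $\tau$, we may average its Fourier series
over $v$, $\tau v$ and $\tau^2v$. Then~\eqref{e:orbit} and the inequality
$\abs{e^{i\theta}-1-i\theta}\leq\theta^2/2$ give
\[ \abs{R(v)-R(0)}\leq\tfrac12\delta\,t^2\abs{v}^2 . \]
For $s(n)=1$, we have $\abs{t\skp{n}{v}}\leq4\pi/3$, and
$1-\cos\theta\geq\theta^2/12$ whenever $\abs{\theta}\leq4\pi/3$.
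So, again by~\eqref{e:orbit},
\[ P(0)-P(v)\geq\tfrac12t^2\abs{v}^2 . \]
It therefore suffices to show that $c>\delta$.

Let $v'=\rho(1,0,-1)$. Then $P(0)-P(v')=9$.
The Fourier coefficients of $F$ at the vectors with $s(n)\geq2$ are
counted in $\delta$ with weights $Q(n)\geq3$, so their absolute values add
up to at most $\delta/3$. Thus
\begin{equation}\label{e:c}
   9c\geq F(0)-F(v')-\delta .
\end{equation}
The next table gives $e^{-2\pi E(\rho n)}$, with error less than
$10^{-5}$. The vectors on the left lie in $B$, as do all their
permutations. On the right are all $n\in A\setminus B$ with $s(n)\leq5$,
up to permutation. Each of them has exactly three permutations in
$(1,0,-1)+B$.
\[
\begin{array}[t]{c|c|c}
 n&d=-23&d=-31\\ \hline
 (0,0,0)&1&1\\
 (1,1,-2)&0.25214&0.08269\\
 (2,-1,-1)&0.18962&0.03994\\
 (3,0,-3)&0.00871&0.00010\\
 (2,2,-4)&0.00528&0.00007\\
 (4,-2,-2)&0.00047&0.00000
\end{array}
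\qquad
\begin{array}[t]{c|c|c}
 n&d=-23&d=-31\\ \hline
 (1,0,-1)&0.60646&0.39484\\
 (2,0,-2)&0.12999&0.02118\\
 (2,1,-3)&0.04064&0.00288\\
 (3,-1,-2)&0.01690&0.00029\\
 (3,1,-4)&0.00220&0.00001\\
 (4,-1,-3)&0.00035&0.00000\\
 (4,0,-4)&0.00015&0.00000\\
 (3,2,-5)&0.00024&0.00000\\
 (5,-2,-3)&0.00000&0.00000\\
 (5,0,-5)&0.00000&0.00000
\end{array}
\]
By Lemma~\ref{l:ineq}(i) and~\eqref{e:rings}, the terms of $F(v')$ with
$s(n)\geq6$ add up to at most $\sum_{s\geq6}3s\,e^{-3.9\rho^2s^2}<0.0003$.
We obtain
\begin{align*}
  F(0)&>2.394, & F(v')&<2.392 &&\text{for }d=-23,\\
  F(0)&>1.368, & F(v')&<1.259 &&\text{for }d=-31.
\end{align*}
In both cases $F(0)-F(v')>10\delta$, and so $c>\delta$ by~\eqref{e:c}.
\end{proof}

\begin{thm}\label{t:class}
Let $K$ be the Galois closure of a cubic field of discriminant $d<0$.
Then $h^0$ attains its maximum on $\Pic^0(K)$ at the trivial class if and
only if $d\neq-44$. In that case, the maximum is attained at no other
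class.
\end{thm}
\begin{proof}
Combine Theorem~\ref{t:counter} with Lemmas~\ref{l:large}
and~\ref{l:two}.
\end{proof}

Tran, Tian and Feaver~\cite{TTF} proved that $h^0$ is maximal at the
trivial class for every totally complex cyclic sextic field.
A group of order~$6$ is cyclic or isomorphic to $S_3$, so we conclude:

\begin{cor}
The conjecture of van der Geer and Schoof fails for exactly one totally
complex Galois extension of $\rats$ of degree~$6$, namely the splitting
field of $X^3-X^2-X-1$.
\end{cor}

\end{document}
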